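\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Se}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
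\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{Derived invariants for surface algebras of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to derived equivalence the algebras of global dimension $\leq 2$ given by algebraic cuts of the quivers with potential of $\mathrm{SL}_m$-type on an unpunctured marked surface other than a disc. For $m=2$ these are the gentle surface algebras classified by Amiot and Grimeland. For $m\geq 3$ they are in general derived wild.

Each cut has a weight, which is an $m$-framing of the surface. Our main result says that the integer $m$, the marked surface and the weight, taken up to homeomorphism, form a complete derived invariant. To prove it we identify the derived category with a topological Fukaya category with coefficients in $\cD^b(\CC A_{m-1})$, and we recover the surface from this category without describing its objects.

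We also show that for $m\geq 3$ every $m$-framing is a weight once there are enough marked points, and we express the classification by numerical invariants.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the derived equivalence problem for a family of algebras attached to surfaces by higher Teichm\"uller theory.

Let $(S,M)$ be an oriented surface, not a disc, with marked points on its boundary. The \emph{surface algebras} of David-Roesler and Schiffler \cite{DS} are obtained by cutting the quiver with potential of an ideal triangulation. Amiot and Grimeland \cite{AG} attached a weight to each cut. Using graded mutation \cite{AO}, they proved that the weight, up to homeomorphism, is a complete derived invariant. The weight was later understood as a line field, and the classification was extended to gentle algebras \cite{LP,APS,Op} by means of Fukaya categories \cite{HKK}. All these algebras are derived tame, and the surface is recovered by describing objects as curves.

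Ideal triangulations belong to the group $\mathrm{SL}_2$. For $\mathrm{SL}_m$ their role is played by the quivers of Fock and Goncharov \cite{FG}, and more generally by Postnikov diagrams on surfaces \cite{BKM}. We use the version in which marked points carry vectors, as in \cite{FP}, and we encode a diagram by a periodic plabic tiling, which we call an \emph{$m$-triangulation}. It has a quiver with potential, and an algebraic cut of this quiver in the sense of \cite{HeI} defines a finite dimensional algebra of global dimension $\leq 2$. We call it a \emph{surface algebra of rank $m$}.

To a cut we associate a \emph{weight} $w$. It is an integral cohomology class on the unit tangent bundle of $S$ with value $m$ on the fibre, so it assigns winding numbers to closed curves. Our main theorem is the following.

\begin{theorem*}
Let $\Lambda$ and $\Lambda'$ be surface algebras of ranks $m$ and $m'$ on $(S,M)$ and $(S',M')$, with weights $w$ and $w'$. The following are equivalent.
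\begin{enumerate}
\item $\cD^b(\Lambda)\simeq\cD^b(\Lambda')$.
\item $m=m'$, and there is an orientation preserving homeomorphism $\Phi:S'\to S$ with $\Phi(M')=M$ and $\Phi^*w=w'$.
\end{enumerate}
\end{theorem*}

For $m=2$ this contains the theorem of \cite{AG}. For $m\geq3$ the algebras are in general derived wild, so no description of their objects by curves is available. They exist in abundance: every weight on every surface occurs as soon as there are enough marked points (Theorem~\ref{existence}).

The first half of the proof is a geometric model (Theorem~\ref{model}). Let $p_i$ be the number of marked points on the $i$-th boundary component, and let $w_i$ be its winding number. We show that $\cD^b(\Lambda)$ is the topological Fukaya category of $S$ with $p_i-w_i$ stops on that component, with coefficients in $\cD^b(\CC A_{m-1})$ and monodromy $\tau^w$. The second half shows that this category determines the surface and the weight (Theorem~\ref{torelli}). We lift a given equivalence to the universal covers, and then detect the boundary by the Serre functor. Mutation is not used.

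Fukaya categories of surfaces with coefficients appear in \cite{DK,HKS,Ma}. The closest result to our model is due to Christ \cite{Ch}, who identifies the Higgs categories of higher Teichm\"uller theory with $2$-periodic Fukaya categories. Those categories do not depend on a cut. For the disc, Hanihara and Iyama \cite{HaI} realise the Grassmannian cluster category of \cite{JKS} as the cluster category of an algebra of global dimension $\leq2$; infinite rank versions of this category are studied in \cite{ACFGS}. The idea of obtaining tilting objects from the degree zero part of a Jacobian algebra is that of \cite{AIR}. Our lifting argument combines Rouquier's use of maximal tori \cite{Ro}, the gradability of rigid objects \cite{Se}, and a tower argument in the manner of \cite{Ho}.

Section~\ref{secquivers} introduces $m$-triangulations, cuts and weights. Section~\ref{secderived} constructs the model and proves the main theorem, in subsection~\ref{secmain}. Section~\ref{secexist} constructs surface algebras with a given weight. Section~\ref{secnum} gives numerical invariants and compares them with the AG-invariant.

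We work over $\CC$. We write $\Hom^*(X,Y)=\bigoplus_j\Hom(X,Y[j])$, and generation is meant as a thick subcategory.

\section{Higher triangulations and quivers}\label{secquivers}

In this section we define surface algebras of rank $m$ and their weights.

\subsection{$m$-triangulations}

Let $S$ be a compact connected oriented surface of genus $g$ with boundary components $B_1,\dots,B_b$, where $b\geq1$. We always assume that $S$ is not a disc. Let $M\subset\partial S$ be finite with $p_i=\sharp(M\cap B_i)\geq1$, and let $m\geq2$.

Realise $F=\pi_1(S)$ as a Fuchsian group such that $S$ is the quotient of the closed unit disc minus the limit set. The components of the unit circle minus the limit set are called \emph{lines}. The preimage $\widetilde M$ of $M$ meets each line in a copy of $\ZZ$, and $x+1$ denotes the next point counterclockwise. If $I\subset \widetilde M$ is finite, the Euclidean diameter of $\gamma I$ tends to $0$ as $\gamma$ tends to infinity in $F$.

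A \emph{label} is an $m$-element subset of $\widetilde M$. It is \emph{frozen} if it has the form $\{x,\dots,x+m-1\}$. Two labels $I,J$ \emph{cross} if there are four points in cyclic order which lie alternately in $I\setminus J$ and $J\setminus I$. Put $v_I=\sum_{x\in I}x\in\CC$, and let $R$ be the convex hull of all the $v_I$. The part of the boundary of $R$ which lies in $R$ consists of the segments joining consecutive frozen labels.

Let $\Delta$ be a set of pairwise non-crossing labels. A \emph{white clique} consists of the labels of $\Delta$ containing a given $(m-1)$-set, and a \emph{black clique} of those contained in a given $(m+1)$-set. A \emph{tile} is the convex hull of the points $v_I$ of a clique with at least three elements. We use two results of \cite[Sections 9 and 11]{OPS}. If $\Delta$ is finite, its tiles are cells of a polygonal complex embedded in the plane, with one vertex $v_I$ for each $I\in\Delta$. If $\Delta$ is maximal among the non-crossing sets of labels contained in a finite set, its tiles fill a polygon and are dual to a reduced plabic graph.

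\begin{definition}
An \emph{$m$-triangulation} of $(S,M)$ is an $F$-invariant set $\Delta$ of pairwise non-crossing labels, with finitely many orbits, whose tiles cover $R$.
\end{definition}

For $m=2$ this is the set of lifted arcs and boundary segments of an ideal triangulation.

For each finite $N\subset\widetilde M$, choose a maximal non-crossing set $\Delta_N$ of labels contained in $N$ which includes all labels of $\Delta$ contained in $N$.

\begin{lemma}\label{approx}
Let $\Delta$ be an $m$-triangulation and $\varepsilon>0$. If $N$ is large enough, every label in $\Delta_N\setminus\Delta$ has diameter $<\varepsilon$.
\end{lemma}

\begin{proof}
There is $\delta>0$ such that $|v_J|\leq m-\delta$ whenever $J$ has diameter $\geq\varepsilon$. The tiles of $\Delta$ form finitely many orbits, so only finitely many of them meet the disc of radius $m-\delta$. Let $N$ contain all their labels. If $J\in\Delta_N$ has diameter $\geq\varepsilon$, then $v_J$ lies in one of these tiles. As the complex of $\Delta_N$ is embedded, $v_J$ is a vertex of that tile, so $J\in\Delta$.
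\end{proof}

The points of $\widetilde M$ are isolated. So a label of small enough diameter lies in an interval of the circle avoiding any given finite subset of $\widetilde M$. In particular $\Delta$ and $\Delta_N$ have the same tiles at a given label when $N$ is large.

\begin{example}\label{standard}
Take an ideal triangulation in which each lifted arc joins two different lines. A lifted triangle is then either a \emph{junction} $(x,y,z)$, with vertices on three different lines, or a \emph{step} $(x,x+1,z)$. Put $[x;i]=\{x,\dots,x+i-1\}$. Let $\Delta$ consist of the labels
\[
[x;i]\cup[y;j]\cup[z;k]\quad(i+j+k=m),\qquad [x;i]\cup[z;m-i]\quad(0\leq i\leq m),
\]
for all junctions $(x,y,z)$ and all arcs $(x,z)$. Compare the initial seeds of \cite{FP}. We check that $\Delta$ is an $m$-triangulation.

Two labels $I,J$ of the same junction are nested on each of its three lines. Otherwise $I$ and $J$ lie on opposite sides of an arc. On each of the two lines joined by this arc, each label has at most one interval, and these intervals start in the order prescribed by the sides. In both cases $I\setminus J$ and $J\setminus I$ lie in disjoint intervals of the circle, so $I$ and $J$ do not cross.

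Subdivide each junction into $m^2$ small triangles with vertices $(i,j,k)$, as in \cite{FG}. For a step, let $I_i$ and $J_i$ be the labels of $(x,z)$ and $(x+1,z)$, so that $I_0=J_0$. Subdivide it into the small triangles $(I_i,J_i,I_{i+1})$ and $(J_i,I_{i+1},J_{i+1})$. Each small triangle lies in a clique. The piecewise linear map $I\mapsto v_I$ extends to the limit set by $\xi\mapsto m\xi$. It then maps the closed disc to the closure of $R$ and is a homeomorphism on the boundary, so it is onto. Hence the tiles cover $R$, and every side of a tile is an edge of a small triangle.
\end{example}

\subsection{Quivers with potential and cuts}

Let $\Delta$ be an $m$-triangulation. Orient the white tiles counterclockwise and the black tiles clockwise. Let $\widetilde Q$ be the resulting quiver on the non-frozen labels, and put $Q=\widetilde Q/F$. A \emph{face} is a tile without frozen vertices. A tile meets the boundary of $R$ in at most one vertex or one edge. Hence $\widetilde Q$ together with its faces is a deformation retract of the interior of $R$, and so is contractible.

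Let $W$ be the sum of the white faces minus the sum of the black faces, taken modulo $F$. A \emph{degree-$1$ map} is a map $d:Q_1\to\ZZ$ with sum $1$ around each face. It induces a grading on the complete Jacobian algebra $\Jac(Q,W)$, which is finite dimensional by Proposition~\ref{ct} below. A \emph{cut} is a degree-$1$ map with values in $\{0,1\}$.

\begin{definition}
Let $d$ be a cut, and let $\Lambda$ be the degree zero part of $\Jac(Q,W)$. The cut is \emph{algebraic} if $\Lambda$ has global dimension $\leq2$ and its minimal number of relations equals the number of arrows of degree $1$. In this case $\Lambda$ is a \emph{surface algebra of rank $m$}.
\end{definition}

For $m=2$ the faces are the internal triangles, and the algebraic cuts are the admissible cuts of \cite{DS,AG}.

\subsection{Weights}

Let $\omega$ be the positive generator of the deck group of the covering of the circle by $\mathbb R$. Let $\widehat M\subset\mathbb R$ be the preimage of $\widetilde M$, and let $\widehat F$ be the group of lifts of elements of $F$. This is the fundamental group of the unit tangent bundle of $S$.

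\begin{definition}
A \emph{weight of rank $m$} is a homomorphism $w:\widehat F\to\ZZ$ with $w(\omega)=m$.
\end{definition}

Such classes are also called $m$-framings \cite{AA}. The \emph{winding number} $w(\gamma)$ of an essential closed curve is the value of $w$ on the lift of $\gamma\in F$ which has a fixed point. Let $w_i$ be the winding number of $B_i$ with its boundary orientation. The Poincar\'e--Hopf formula gives
\begin{equation}\label{PH}
w_1+\dots+w_b=m(2-2g-b).
\end{equation}

A \emph{graded label} is a strictly increasing map $I:\ZZ\to\widehat M$ with $I(k+m)=\omega I(k)$. Graded labels are ordered pointwise. Put $(tI)(k)=I(k+1)$. The graded lifts of a label form one orbit under $t$. A weight $w$ defines an action of $F$ on graded labels by
\[
(\gamma\cdot I)(k)=\hat\gamma\, I(k-w(\hat\gamma)),
\]
where $\hat\gamma$ is any lift of $\gamma$.

Given an arrow $I\to J$ and a lift of $I$, there is a smallest lift of $J$ above it. Repeating this around a tile has the effect of $t$. Let $d$ be a degree-$1$ map. By contractibility we can choose lifts $I^d$ of the non-frozen labels such that, for each arrow $\alpha:I\to J$, the smallest lift of $J$ above $I^d$ is $t^{d(\alpha)}J^d$. They are unique up to a common power of $t$. So there is a unique weight $w$ such that $(\gamma I)^d=\gamma\cdot I^d$ for all $\gamma$ and $I$. We call it the \emph{weight of $d$}. Conversely, any choice of lifts which is equivariant for $w$ defines a degree-$1$ map of weight $w$.

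For $m=2$ one can follow a closed curve through the arcs that it crosses. Its winding number is then the signed sum of the degrees of the angles that it meets. Up to sign, this is the weight of \cite{AG}.

\section{A derived invariant in higher rank}\label{secderived}

We construct the geometric model in subsections \ref{secMF} to \ref{secmodel}. We lift equivalences to the universal cover in subsection~\ref{seccover}, and prove the main theorem in subsection~\ref{secmain}.

\subsection{Matrix factorizations}\label{secMF}

Let $Z$ be a totally ordered set with an automorphism $\rho$ such that $z<\rho z$ and all orbits are unbounded in both directions. Order $Z\times\ZZ$ by $(z,k)\leq(z',k')$ if $z\leq z'$ and $k\geq k'$. Let $\mathcal P$ be the orbit category of its incidence category under $(z,k)\mapsto(\rho z,k+m)$. The two morphisms
\[
(z,k)\to(\rho z,k),\qquad (z,k)\to(z,k-m)
\]
are parallel in $\mathcal P$, and their difference $f$ is a natural transformation. Let $\MF(Z)$ be the dg category of matrix factorizations of $f$ over finite direct sums of objects of $\mathcal P$, and let $\cD(Z)$ be its homotopy category. The twist $(z,k)\mapsto(z,k-m)$ is the shift $[2]$.

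For a $\rho$-stable subset $Z_0$, the category $\cD(Z_0)$ is a full subcategory of $\cD(Z)$. If $Z_0$ has $n$ orbits, it is the category of maximally graded matrix factorizations of $x^n-y^m$. The category $\cD(Z)$ is the union of these subcategories, so it is Hom-finite and Krull--Schmidt.

The second factor $\ZZ$ alone gives the category $\cA\simeq\cD^b(\CC A_{m-1})$ of graded factorizations of $y^m$. On it the twist $k\mapsto k+1$ is the Auslander--Reiten translation $\tau$. The factorizations $E_i=(i\to0\to i-m)$, for $0<i<m$, are the indecomposable projectives of a linearly oriented quiver.

For $x<z<\rho x$, the \emph{arc} $(x,z)$ is the factorization $x\to z\to\rho x$ of the first term of $f$. We use the following standard facts. They reduce to the case of $x^n-y^m$; see \cite{FU}, and \cite{DK} for arcs.

\begin{itemize}
\item[(D1)] We have $(x,z)[1]=(z,\rho x)$. The space $\Hom((x,z),(x',z'))$ is $\CC$ if $x\leq x'<z\leq z'<\rho x$, and is zero otherwise. The three arcs joining three points form a distinguished triangle. The objects $a\otimes E$, with $a$ an arc and $E\in\cA$, generate $\cD(Z)$, and
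\[\Hom^*(a\otimes E,a'\otimes E')=\Hom^*(a,a')\otimes\Hom^*(E,E').\]
\item[(D2)] Let $K\subset Z$ be convex with $K<\rho K$. Keeping only the summands $(z,k)$ with $z\in K$ defines an exact functor $\gr_K:\cD(Z)\to\cA$. Up to a fixed shift,
\[\Hom^*((x,z)\otimes E,X)\cong\Hom^*(E,\gr_{[x,z)}X).\]
\item[(D3)] The \emph{support} of $X$ is the set $Z_0$ of points $z$ with $\gr_zX\neq0$. Removing contractible summands shows that $X\in\cD(Z_0)$. By (D1), there are no morphisms of any degree between objects supported in disjoint intervals of the cyclically ordered set $Z/\rho$.
\item[(D4)] Suppose that each $z\in Z$ has a successor $z+1$ and a predecessor. Let $t$ be the twist $(z,k)\mapsto(z+1,k-1)$. Then $\cD(Z)$ has a Serre functor $\Se$, and $\Se X\cong t^{-1}X[2]$.
\end{itemize}

For (D4), apply Auslander--Reiten duality in any $\cD(Z_0)$ such that $Z_0$ has finitely many orbits and contains the points occurring in $X$ and their predecessors. A linear form on $\Hom(X,t^{-1}X[2])$ which induces the duality for one such $Z_0$ does so for all of them.

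\subsection{Cluster-tilting subcategories}

From now on $Z=\widehat M$ and $\rho z=\omega z-m$.

Let $\cF$ be the following category. An object is a finite dimensional vector space with subspaces $U(a,k)$, for $a\in\widehat M$ and $k\in\ZZ$, which decrease with $a$ and satisfy
\[
U(a,k)\subset U(a+1,k+1),\qquad U(\omega a,k+m)=U(a,k).
\]
We require that, for each $k$ and each non-zero vector, there is a largest $a$ such that $U(a,k)$ contains it. The rule $(z,k)\mapsto U(z+k,k)$ identifies $\cF$ with the category of maximal Cohen--Macaulay modules over $\mathcal P/(f)$. So $\cF$ is a Frobenius category with stable category $\cD(Z)$, by \cite{Ei}.

A graded label $I$ defines a one dimensional object $T_I$, in which $U(a,k)\neq0$ if and only if $a\leq I(k)$. We have $tT_I=T_{tI}$. The space $\Hom_\cF(T_I,T_J)$ is $\CC$ if $I\leq J$ and is zero otherwise. The indecomposable projectives are the $T_I$ with $I$ frozen. We call the points $I(k)-k\in Z$ the \emph{stops} of $I$; they contain the support of $T_I$. If the stops for $0\leq k<m$ are $x$ repeated $i$ times and then $z$ repeated $m-i$ times, then $T_I=(x,z)\otimes E_i$.

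For an object of $\cF$, the spaces $U_a=\bigoplus_kU(a,k)$ are graded free $\CC[t]$-modules with
\[
U_a\supset U_{a+1}\supset tU_a,\qquad U_{\omega a}=t^mU_a.
\]
A \emph{jump} is a point $a\in\widetilde M$ with $U_a\neq U_{a+1}$. Each object has finitely many jumps, and the jumps of $T_I$ are the points of $I$. For $N$ finite, the objects with jumps in $N$ form an extension closed subcategory $\cF_N$. This is the graded version of the category of Jensen, King and Su for the Grassmannian $\mathrm{Gr}(m,\sharp N)$. We use three results about it.

\begin{itemize}
\item If $I$ and $J$ do not cross, then $\Ext^1(T_I,T_J)=0$ for all graded lifts \cite[Section 5]{JKS}.
\item The graded lifts of $\Delta_N$ form a cluster-tilting subcategory of $\cF_N$ \cite[Section 5]{JKS}.
\item This subcategory is presented by the quiver of the tiling, with relations identifying the two paths which complete an interior arrow to a tile \cite[Theorem 10.3]{BKM}.
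\end{itemize}
They are stated there over the complete ring. They pass to graded modules because completion preserves indecomposables and identifies two of them only when they differ by a degree shift.

\begin{lemma}\label{small}
If $J$ lies in an interval of the circle containing no jump of $X$, then $\Ext^1(T_J,X)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be an extension of $T_J$ by $X$, and let $a_0$ lift the first point of $J$ in the interval. Lift the generator of $U_{a_0}(T_J)$ to a homogeneous element $y\in U_{a_0}(Y)$. Inside the interval, $Y$ jumps only at the points of $J$. So $t^jy\in U_a(Y)$ if $a$ is in the interval and exactly $j$ points of $J$ lie in $[a_0,a)$. For the remaining $a\leq\omega a_0$ we have $t^my\in U_{\omega a_0}(Y)\subset U_a(Y)$. Hence $y$ defines a splitting.
\end{proof}

Let $\Delta$ be an $m$-triangulation. Let $\cT\subset\cD(Z)$ be the additive hull of the $T_I$, where $I$ runs through the graded lifts of the non-frozen labels of $\Delta$.

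\begin{proposition}\label{ct}
\begin{enumerate}
\item For $X\in\cD(Z)$, only finitely many indecomposables $T\in\cT$ satisfy $\Hom(T,X)\neq0$ or $\Hom(X,T)\neq0$.
\item The subcategory $\cT$ is cluster-tilting.
\item For a degree-$1$ map $d$, there is an isomorphism of graded algebras
\[
\Jac(Q,W)\cong\bigoplus_{r\in\ZZ}\ \bigoplus_{I\in Q_0,\ J\in\widetilde Q_0}\Hom(T_{I^d},t^rT_{J^d}),
\]
where $I$ runs through representatives of the orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{small} applied to $X[-1]$, we have $\Hom(T_J,X)=0$ whenever $J$ has small diameter. This excludes all but finitely many labels of $\Delta$. For fixed $J$, the space $\Hom(t^rT_J,X)$ vanishes for $r\gg0$, already in $\cF$. By (D4) it is dual to $\Hom(X[-2],t^{r-1}T_J)$, which vanishes for $r\ll0$. Serre duality gives the statement about $\Hom(X,T)$.

(2) The subcategory is rigid, and it is functorially finite by (1). Suppose that $\Ext^1(\cT,X)=0$. For large $N$, Lemmas~\ref{approx} and~\ref{small} give $\Ext^1(T_J,X)=0$ for all lifts of all $J\in\Delta_N$. So $X$ is a sum of such $T_J$. The labels which occur consist of jumps of $X$, so they lie in $\Delta$ by Lemma~\ref{approx}. The other orthogonality condition follows from (D4).

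(3) A non-zero morphism $T_I\to T_J$ in $\cT$ is a multiple of a path in the tiling of $\Delta_N$. Every vertex of such a path has a non-zero morphism to $T_J$ in $\cD(Z)$. By the proof of (1), these vertices lie in a fixed finite subset of $\widetilde Q_0$ when $N$ is large. So all paths representing the morphism lie in $\widetilde Q$, and they are equal modulo the Jacobian relations.

Now take a path in $\widetilde Q$ which vanishes in $\cT$. It factors through a frozen label. So for every large $N$, the relations of $\Delta_N$ transform it into a path through a frozen label. Follow this transformation as long as it stays where $\Delta_N$ and $\Delta$ agree. Either we meet a frozen label, or we obtain paths whose length tends to infinity with $N$. In both cases the path lies in the closed Jacobian ideal.
\end{proof}

\subsection{The derived category of a surface algebra}\label{secmodel}

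Let $w$ be a weight. The group $\widehat F$ acts on $Z\times\ZZ$ by
\begin{equation}\label{action}
\hat\gamma(z,k)=(\hat\gamma z-w(\hat\gamma),\,k+w(\hat\gamma)).
\end{equation}
The element $\omega$ acts as $(z,k)\mapsto(\rho z,k+m)$. So $F$ acts on $\MF(Z)$, and $\gamma T_I=T_{\gamma\cdot I}$.

\begin{definition}
We put $\cW(S,M,w)=\per(\MF(Z)/F)$, where $\MF(Z)/F$ is the dg orbit category. We also put $n_i=p_i-w_i$.
\end{definition}

Let $\ell$ be a line over $B_i$, and let $c_\ell$ be the generator of its stabiliser which moves it counterclockwise. Under \eqref{action}, $c_\ell$ translates $\ell$ by $n_i$. Suppose that all $n_i$ are positive, and let $M_w\subset\partial S$ have $n_i$ points on $B_i$. Then $Z/\rho$, with its cyclic order and the action \eqref{action}, is the preimage of $M_w$ in the universal cover. Thus $\cW(S,M,w)$ is generated by the arcs of $(S,M_w)$ tensored with objects of $\cA$, with monodromy $\tau^w$. This is what we mean by the \emph{topological Fukaya category with coefficients in $\cA$}.

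Let $d$ be a cut. Write $T_v=T_{v^d}$ for $v\in\widetilde Q_0$, and let $\cT_0$ be the additive hull of these objects. By Proposition~\ref{ct} we have $\cT_0/F=\Lambda$, and $\Hom(t^a\cT_0,\cT_0)=0$ for $a>0$. By \cite[Theorem 3.10]{IY} there are triangles
\begin{equation}\label{AR}
t^{-1}T_v\to C^1\to Y\to t^{-1}T_v[1],\qquad Y\to C^0\to T_v\to Y[1],
\end{equation}
in which $t^{-1}T_v\to C^1$ is a source map and $C^0\to T_v$ is a sink map in $\cT$. Therefore
\[
C^0=\bigoplus_{\alpha:u\to v}t^{-d(\alpha)}T_u,\qquad C^1=\bigoplus_{\alpha:v\to u}t^{d(\alpha)-1}T_u.
\]

\begin{lemma}\label{criterion}
The cut $d$ is algebraic if and only if $\Hom(T,Y)\to\Hom(T,C^0)$ is injective for all $v$ and all $T\in\cT_0$. In particular it is algebraic if $\Hom(\cT_0,\cT_0[-1])=0$.
\end{lemma}

\begin{proof}
On $\cT_0$ we have $\Hom(-,C^1)=\Hom(-,Y)$. So
\[
\Hom(-,C^1)\to\Hom(-,C^0)\to\Hom(-,T_v)
\]
is an exact sequence of projective $\cT_0$-modules with radical maps, and its cokernel is the simple module at $v$. The first term has one summand for each arrow of degree $1$ starting at $v$. Hence $d$ is algebraic exactly when these sequences are minimal projective resolutions.
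\end{proof}

\begin{theorem}\label{model}
Let $\Lambda$ be a surface algebra of rank $m$ on $(S,M)$ with weight $w$. Then all $n_i$ are positive, and there is a dg Morita equivalence $\cD^b(\Lambda)\simeq\cW(S,M,w)$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\Hom(t^a\cT_0,\cT_0[j])=0$ if $a>0$ and $j\leq1$, and also if $a=0$ and $j<0$.}

This is known for $j=0,1$. We use descending induction on $j\leq-1$, for all $a\geq0$ at once. Let $T\in t^a\cT_0$. Suppose that $\Hom(T,T'[j])\neq0$ for some indecomposable $T'\in\bigcup_{r\geq0}t^{-r}\cT_0$. By Proposition~\ref{ct}(1) we can choose $T'$ with minimal graded label. After applying a power of $t$ we may assume that $T'=T_v$.

By minimality $\Hom(T,C^0[j])=0$. So $\Hom(T,T_v[j])$ embeds in the kernel of
\[\Hom(T,Y[j+1])\to\Hom(T,C^0[j+1]).\]
If $(a,j)=(0,-1)$, this kernel vanishes by Lemma~\ref{criterion}. Otherwise $\Hom(T,C^1[j+1])$ and $\Hom(T,t^{-1}T_v[j+2])$ vanish by induction, so $\Hom(T,Y[j+1])=0$. This is a contradiction.

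\medskip
\emph{Step 2: $\Hom(\cT_0,\cT_0[j])=0$ for $j\neq0$.}

It remains to treat $j\geq1$. For $T,T'\in\cT_0$, the space $\Hom(T,T'[j])$ is dual to $\Hom(T',t^{-1}T[2-j])$, which vanishes by Step 1. It follows that $\thick\cT_0$ is the bounded derived category of finite dimensional $\cT_0$-modules.

\medskip
\emph{Step 3: $\cT_0$ generates $\cD(Z)$.}

On $\cT_0$, the object $\Se T_u$ represents the injective module at $u$. A finite projective resolution of this module gives a morphism $P\to\Se T_u$ with $P\in\thick\cT_0$, whose cone $X$ satisfies $\Hom^*(\cT_0,X)=0$. Note that $X\in\thick(\cT_0,t^{-1}\cT_0)$. Hence Serre duality and Step 1 give $\Hom(t^{-1}\cT_0,X[j])=0$ for $j\gg0$.

Suppose that $\Hom(t^{-1}T_v,X[j])\neq0$ for some $j$ and $v$. Take $j$ maximal, and then take $v$ with maximal graded label. Then $\Hom(C^1,X[j])=0$, so the first triangle in \eqref{AR} gives $\Hom(Y,X[j+1])\neq0$. But $\Hom(C^0,X[j+1])=0$ and $\Hom(T_v,X[j+2])=0$, which contradicts the second triangle.

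So $X$ is orthogonal to $t^{-1}\cT_0$ as well as to $\cT_0$, and hence $X=0$. The injective modules generate the derived category of $\cT_0$, so $\Se(\thick\cT_0)=\thick\cT_0$. Thus $\thick\cT_0$ contains $\cT$, which generates $\cD(Z)$.

\medskip
\emph{Step 4: conclusion.}

The objects $T_v$ are permuted freely by $F$. Their images generate $\cW(S,M,w)$, and they span a dg category whose cohomology is $\Lambda$, in degree $0$. This gives the equivalence.

In particular $\bigoplus_{\gamma\in F}\Hom^*(X,\gamma X)$ is finite dimensional for all $X\in\cD(Z)$. Let $\ell$ be a line over $B_i$. If $n_i=0$, then $c_\ell^m$ acts as a shift on the objects supported on $\ell$, which is impossible. If $n_i<0$, let $a$ be an arc from $\ell$ to another line. Then $c_\ell$ moves both ends of $a$ clockwise; for the annulus this uses $n_1+n_2=p_1+p_2>0$. So $c_\ell^ra$ crosses $a$ for all $r\geq1$. By (D1) this is impossible too.
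\end{proof}

\begin{remark}
If $n_i>r$, then $\cD^b(\Lambda)$ contains $\cD^b(\CC A_r\otimes\CC A_{m-1})$, which is wild for $m\geq3$ and $r$ large. If all values of $w$ are divisible by $m$, then $F$ lifts to the kernel of $w$. In that case $\Lambda$ is derived equivalent to the tensor product of a graded gentle algebra with $\CC A_{m-1}$.
\end{remark}

\subsection{Derived equivalences and coverings}\label{seccover}

In this subsection $\cW=\cW(S,M,w)$, and all $n_i$ are positive. By \eqref{PH}, the set $M_w$ has at least two points.

Choose a graph without loops in $S$, with vertex set $M_w$, onto which $S$ retracts. We require that its edges are numbered so that the numbers increase around each vertex, in the direction of the morphisms in (D1). Such a graph corresponds to a transitive factorisation of a permutation of cycle type $(n_1,\dots,n_b)$ into $\sharp M_w-\chi(S)$ transpositions. One exists in genus zero, and appending two equal transpositions raises the genus by one.

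Let $\Gamma$ be the quiver with one vertex for each edge, and one arrow for each angle between consecutive edges. It is acyclic, and $\pi_1(\Gamma)=F$. A \emph{fan} is a path in $\Gamma$ which turns around a single point of $M_w$.

Choose a lift of each edge $a$. The lifted graph is a tree containing all points of $Z/\rho$. So by (D1) the images of the objects $a\otimes E_i$ form a full exceptional sequence in $\cW$. Let $\cE$ be an $F$-graded minimal $A_\infty$-category on these objects, so that $\cW=\per\cE$.

By (D1), the morphisms from the objects over $a$ to the objects over $a'$ form a sum of $\CC A_{m-1}$-bimodules $\cE_u$, one for each fan $u$ from $a$ to $a'$. Each $\cE_u$ represents a shift of a power of $\tau$. In particular it has total dimension at most one between any two objects, and this gives a basis of $\cE$ up to scalars. For a fan $u=u_2u_1$, multiplication is a quasi-isomorphism $\cE_{u_2}\otimes^{\mathbf L}\cE_{u_1}\to\cE_u$.

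\begin{lemma}\label{lift}
Every exceptional object $X$ of $\cW$ is the image of an object of $\cD(Z)$.
\end{lemma}

\begin{proof}
View $X$ as a finite dimensional minimal $A_\infty$-module over $\cE$. For a subgroup $H\leq F$, let $\cE_H$ be the corresponding covering. We must lift $X$ to $\cE_1$. Note that any lift of $X$ is again exceptional.

We first show that if $\chi:H\to\ZZ$ is onto, then a lift $X_H$ to $\cE_H$ lifts further to $\cE_{\ker\chi}$. The minimal module structures on the underlying graded space of $X_H$ form an affine scheme of finite type. The linear algebraic group $G$ of invertible formal changes of coordinates acts on it, and $\chi$ extends this to an action of $G\rtimes\CC^*$. The orbit of $X_H$ under $G$ is open because $\Ext^1(X_H,X_H)=0$, so it is preserved by $\CC^*$. Hence the stabiliser of $X_H$ contains a one-parameter subgroup which maps onto $\CC^*$. After conjugation by $G$, this subgroup acts linearly. It defines a rational grading of $X_H$ compatible with $\chi$. As $X_H$ is indecomposable, the degrees lie in one coset of $\ZZ$, and we get the required lift.

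Attach a finite connected graph to each lift $X_H$. Its vertices are the objects at which $X_H$ is non-zero. Its edges are the composable chains of basis morphisms of $\cE_H$ which lead from one vertex to another. Choose $H$ and $X_H$ with the largest number of vertices, and subject to this with the smallest number of edges. The module lifts, with the same graph, to the subgroup defined by the closed walks in the graph. So we may assume that these walks generate $H$.

If $H\neq1$, then $H$ is free and has a surjection $\chi$ onto $\ZZ$. Lift $X_H$ to $\cE_{\ker\chi}$. The new graph maps bijectively to the old one, on vertices by maximality and then on edges by minimality. So every closed walk lifts, and $\chi=0$. This contradiction shows that $H=1$.
\end{proof}

Let $\TT$ be the torus of linear automorphisms of $\cE$ obtained by rescaling the objects of $\cE$ and the arrows of $\Gamma$. If $\cE$ has $s$ objects, then $\dim\TT=s-1+\operatorname{rank}F$. A path in an acyclic quiver is determined by its set of arrows. So the character by which $\TT$ acts on a chain of basis morphisms determines its source, its target and its path in $\Gamma$.

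\begin{lemma}\label{universal}
Let $\mu$ be an $A_\infty$-structure on the underlying spaces of $\cE$ which is $\TT$-equivariantly isomorphic to that of $\cE$. Suppose that $\mu$ is graded by a group $H$, with homogeneous basis. Then, after shifting the objects, this grading is induced by a homomorphism $F\to H$.

Moreover, $\TT$ is a maximal torus in the linear algebraic group of $A_\infty$-automorphisms of $\cE$ which fix the objects.
\end{lemma}

\begin{proof}
Shift the objects so that the copy of $\CC A_{m-1}$ over each edge has trivial degree. For the structure $\mu$, each $\cE_u$ is still an invertible bimodule. So it is indecomposable, and it is concentrated in a single degree $\deg u$. For a fan $u=u_2u_1$ the multiplication is still a quasi-isomorphism, so $\deg u=\deg u_2\deg u_1$. Thus the grading comes from a function on the arrows of $\Gamma$. This proves the first claim.

The automorphism group is a closed subgroup of the group of all formal changes of coordinates, which is a linear algebraic group because $\cE$ is directed. In the latter group, the centraliser of $\TT$ is the semidirect product of the diagonal torus with a unipotent group. So a torus $\TT_1\supset\TT$ of automorphisms can be made diagonal by a $\TT$-equivariant change of coordinates. It then defines a grading by its character lattice. By the first claim it acts through $\TT$, so $\TT_1=\TT$.
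\end{proof}

Let $\cW'=\cW(S',M',w')$ be a second category of the same kind, of rank $m'$. We use primes for all the associated data.

\begin{proposition}\label{covering}
If $\cW'$ and $\cW$ are dg Morita equivalent, then there are an isomorphism $\varphi:F'\to F$ and an equivalence $\Psi:\cD(Z')\to\cD(Z)$ such that $\Psi(\gamma X)\cong\varphi(\gamma)\Psi(X)$ for all $\gamma$ and $X$.
\end{proposition}

\begin{proof}
Transport the $s'$ objects of $\cE'$ to $\cW$, and lift them by Lemma~\ref{lift}. This gives an $F$-graded minimal $A_\infty$-category $\cE''$ and an $A_\infty$-isomorphism $\psi:\cE''\to\cE'$.

A module over $\MF(Z)$ which is orthogonal to all translates of the lifts has zero push-down, so it vanishes. Hence these translates generate $\cD(Z)$. This category is connected by (D1), so the closed walks in $\cE''$ generate $F$. Therefore the rescalings of objects and the characters of $F$ act on $\cE''$ through a torus $\TT''$ of dimension $s'-1+\operatorname{rank}F$.

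Maximal tori are conjugate. By Lemma~\ref{universal} we may therefore change $\psi$ by an automorphism so that it carries $\TT''$ into $\TT'$. Hence $\operatorname{rank}F\leq\operatorname{rank}F'$. By symmetry the ranks are equal, so $\psi$ carries $\TT''$ onto $\TT'$.

Identify the underlying spaces by the linear part of $\psi$. The non-trivial weight spaces of $\TT'$ are the basis lines, and each weight space of $\TT''$ is a sum of $F$-homogeneous subspaces. So the basis is $F$-homogeneous. By Lemma~\ref{universal}, after moving the lifts, the grading of $\cE''$ is induced by a homomorphism $\varphi:F'\to F$. It is onto because the closed walks generate $F$. It is then bijective, as the groups are free of the same finite rank.

All components of $\psi$ are $\TT'$-equivariant, so they preserve paths in $\Gamma'$ and hence $F$-degrees. Thus $\psi$ lifts to an equivariant isomorphism between the universal coverings of $\cE''$ and $\cE'$. Passing to perfect modules gives $\Psi$.
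\end{proof}

\subsection{Proof of the main theorem}\label{secmain}

Let $L$ be the ordered set of lifts of lines to $\mathbb R$, with the automorphism $\omega$. The map $Z\to L$ induces an $F$-equivariant functor $\kappa:\cD(Z)\to\cD(L)$. For a line $\ell$, let $\cB_\ell$ be the category of objects of $\cD(Z)$ supported on $\ell$. By (D1) and (D3) these categories are connected and mutually orthogonal. Let $\cB$ be their direct sum.

\begin{lemma}\label{boundary}
\begin{enumerate}
\item The kernel of $\kappa$ is $\cB$, and $\kappa$ induces an equivalence $\cD(Z)/\cB\simeq\cD(L)$.
\item An object $X$ lies in $\cB$ if and only if, for every $Y$, we have $\Hom^*(Y,\Se^{-r}X)=0$ for $r\gg0$.
\item The support of $X$ avoids $\ell$ if and only if $\Hom^*(\cB_\ell,X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose finitely many lines and a finite interval in each. Let $Z_1\subset Z$ be the preimage of these intervals, and $Z_0$ the preimage of their first points. The category $\cD(Z_1)$ is generated by $\cD(Z_0)$ and the arcs lying within one interval. By (D2) there are no morphisms from the former to the latter, so we have a semiorthogonal decomposition. The functor $\kappa$ is fully faithful on $\cD(Z_0)$ and kills the other factor. Now pass to the union over all choices.

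(2) By (D4), the functor $\Se^{-r}$ moves supports forward by $r$ along each line. So the condition holds for $X\in\cB$, by (D3). Conversely, assume the condition and let $\hat\ell\in L$. Choose $x\in\hat\ell$, and choose $z$ on a lifted line strictly between $\hat\ell$ and $\omega\hat\ell$, such that the lifted lines strictly between those of $x$ and $z$ avoid the support of $X$. For $r\gg0$, the support of $\Se^{-r}X$ meets $[x,z)$ exactly in its part on $\hat\ell$. By (D2) we get $\gr_{\hat\ell}\Se^{-r}X=0$, and hence $\gr_{\hat\ell}X=0$. So $\kappa X$ has empty support, and $X\in\cB$ by (1).

(3) One direction is (D3). For the other, apply (D2) to the arcs $(z,z+1)$ in $\ell$.
\end{proof}

\begin{theorem}\label{torelli}
Assume that all $n_i$ and $n_i'$ are positive. Then $\cW(S',M',w')$ and $\cW(S,M,w)$ are dg Morita equivalent if and only if $m=m'$ and there is an orientation preserving homeomorphism $\Phi:S'\to S$ with $\Phi(M')=M$ and $\Phi^*w=w'$.
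\end{theorem}

\begin{proof}
Such a homeomorphism identifies all the data which define the two categories. For the converse, take $\varphi$ and $\Psi$ as in Proposition~\ref{covering}.

\medskip
\emph{Step 1: the lines and the rank.}

By Lemma~\ref{boundary}(2), $\Psi$ maps $\cB'$ onto $\cB$. So there is a $\varphi$-equivariant bijection $\beta$ between the sets of lines such that $\Psi(\cB'_\ell)=\cB_{\beta\ell}$, and $\Psi$ induces an equivalence $\overline\Psi:\cD(L')\to\cD(L)$.

For two lines $\ell_1\neq\ell_2$, let $\cA_{\ell_1\ell_2}\simeq\cA$ be the subcategory of $\cD(L)$ formed by the arc joining them tensored with $\cA$. It is the image under $\kappa$ of the objects supported on $\ell_1\cup\ell_2$. By Lemma~\ref{boundary}(3), $\overline\Psi$ maps $\cA'_{\ell_1\ell_2}$ onto $\cA_{\beta\ell_1\,\beta\ell_2}$. Hence $\cA'\simeq\cA$, and $m=m'$.

For three distinct lines, (D1) shows that $\Hom^*(\cA_{\ell_1\ell_2},\cA_{\ell_1\ell_3})\neq0$ exactly when $\ell_1,\ell_2,\ell_3$ are in counterclockwise order. So $\beta$ lifts to an order isomorphism $L'\to L$ commuting with $\omega$, and we use it to identify $L'$ with $L$. Then $\varphi$ lifts uniquely to an isomorphism $\hat\varphi:\widehat F'\to\widehat F$ compatible with the actions on $L$.

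\medskip
\emph{Step 2: the weight.}

For each arc $a$ of $L$ there is an autoequivalence $\theta_a$ of $\cA$ with $\overline\Psi(a\otimes E)\cong a\otimes\theta_aE$. Let $a=(x,z)$ and $a'=(x,z')$ with $z<z'$. By (D1), for all $E$ and $E'$,
\[
\Hom(\theta_aE,\theta_{a'}E')\cong\Hom(E,E')\cong\Hom(\theta_aE,\theta_aE').
\]
Since $\cA$ is directed, an indecomposable object is determined by the indecomposables which map to it. So $\theta_a$ and $\theta_{a'}$ agree on objects. So do $\theta_a$ and $\theta_{a[1]}$. These two moves connect all arcs, so on objects $\theta_a=\theta$ is independent of $a$.

By \eqref{action}, an element $\hat\gamma\in\widehat F'$ sends $a\otimes E$ to $\hat\gamma a\otimes\tau^{w'(\hat\gamma)}E$. The equivariance of $\overline\Psi$ therefore gives
\[
\theta\,\tau^{w'(\hat\gamma)}E\cong\tau^{w(\hat\varphi\hat\gamma)}\,\theta E.
\]
Now $\tau$ commutes with $\theta$ and acts freely on the indecomposables of $\cA$. Hence $w'=w\circ\hat\varphi$.

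\medskip
\emph{Step 3: the boundary and the homeomorphism.}

Let $\ell$ be a line over $B_i$. On $\cB_\ell$, the functor $c_\ell\Se^r$ translates supports by $n_i-r$. For $r=n_i$ it is, on objects, a power of the twist $k\mapsto k+1$ followed by a shift, so its $m$-th power is a shift. Thus $n_i$ is the only integer $r$ for which $c_\ell\Se^r$ has finite orbits, up to shift, on the objects of $\cB_\ell$. For $c_\ell^{-1}$ the corresponding integer is $-n_i$.

We have $\varphi(c'_\ell)=c_{\beta\ell}^{\pm1}$. All the numbers $n_i$ and $n'_i$ are positive, so the sign is $+$ and these numbers agree on corresponding boundary components.

Thus $\varphi$ preserves the oriented peripheral classes. If $S$ is not an annulus, the Dehn--Nielsen--Baer theorem gives an orientation preserving homeomorphism $\Phi$ inducing $\varphi$. It also induces $\beta$, because lines are determined by their stabilisers. If $S$ is an annulus, let $\Phi$ be an orientation preserving homeomorphism inducing $\beta$; it induces $\varphi$ as well. In both cases $\Phi$ induces $\hat\varphi$, so $\Phi^*w=w'$ by Step 2. Finally, the numbers $p_i=n_i+w_i$ agree on corresponding components. So after an isotopy $\Phi(M')=M$.
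\end{proof}

\begin{proof}[Proof of the main theorem]
Derived equivalent algebras are dg Morita equivalent \cite{Ri}. The theorem therefore follows from Theorems~\ref{model} and~\ref{torelli}.
\end{proof}

\section{Surface algebras with a given weight}\label{secexist}

In rank $2$ the weight of an admissible cut is constrained. In this section we show that in higher rank there is no constraint once $M$ is large.

\begin{theorem}\label{existence}
Let $m\geq3$, and let $w$ be a weight of rank $m$ on $S$. If all $p_i$ are large enough, then $(S,M)$ carries a surface algebra of rank $m$ with weight $w$.
\end{theorem}

\begin{proof}
Take a trivalent spine of $S$, or the core circle if $S$ is an annulus. Replace its vertices by junctions and its edges by strips of steps, whose lengths will be chosen below. Example~\ref{standard} gives an $m$-triangulation. We construct graded lifts, equivariant for $w$, such that all edges of small triangles have degree $0$ or $1$ and $\Hom(\cT_0,\cT_0[-1])=0$. By Lemma~\ref{criterion} this suffices. The degrees of an edge in its two directions add up to $1$, so its orientation does not matter.

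\medskip
\emph{Step 1: the lifts.}

For a junction, lift the vertices to $x<y<z<\omega x$ in $\widehat M$. The \emph{standard lift} of $[x;i]\cup[y;j]\cup[z;k]$ lists these points at the indices $0,\dots,m-1$. Each small triangle then has degrees $0,0,1$. Standard lifts for an arc $x<z<\omega x$ are defined in the same way.

On an arc we apply $t^{r(i)}$ to the standard lift of $I_i$, for $0<i<m$. The resulting object is
\[
(x+r(i),\,z-i+r(i))\otimes\tau^{-r(i)}E_i.
\]
Call $r$ a \emph{section} if $r(i+1)-r(i)\in\{0,1\}$ for all $i$. This means that the objects $\tau^{-r(i)}E_i$ form a section of the Auslander--Reiten quiver of $\cA$. Replacing $(x,z)$ by $(z,\omega x)$ replaces $r(i)$ by $r(i)-i$ and $i$ by $m-i$, so the notion is symmetric in the two ends.

Consider a step with sections $r$ on $(x,z)$ and $r'$ on $(x+1,z)$. The edges along the two arcs have degree $0$ or $1$. The edges $I_i\to J_i$ and $J_i\to I_{i+1}$ have degrees
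\[
r(i)-r'(i)\quad\text{and}\quad 1+r'(i)-r(i+1).
\]
These lie in $\{0,1\}$ if $r'=r$, and also if $r'$ is obtained from $r$ by lowering one value by $1$. The two sides of a strip have opposite orientations. So, moving along a strip, we can lower one value at a step on one side and raise one value at a step on the other. Any two sections are connected by such changes.

Give one junction in each orbit its standard lifts, and extend them equivariantly. Each strip then has prescribed sections at its two ends, and these do not depend on its length. For the annulus we choose any section at one end of a fundamental strip. Connect the two sections by changes as above.

Call a junction, or a step where the section changes, an \emph{event}. For the annulus we declare at least one step to be an event. Separate consecutive events by \emph{buffers}, that is, runs of steps without change, with at least $3m$ steps on each side. By adding steps to the buffers we can obtain any sufficiently large values of the $p_i$.

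\medskip
\emph{Step 2: labels in a common block.}

A \emph{block} is an event together with the adjacent buffers. We claim that the objects of a block are extensions of objects $a\otimes E$, where the arcs $a$ have both ends in one interval $[x_0,\rho x_0)$ and the objects $E$ lie in one heart of $\cA$. By (D1) there are then no morphisms of negative degree between them.

If the event is a step, the two sections differ by at most one reflection. As $m\geq3$, both lie in the module category of one quiver of type $A_{m-1}$.

If the event is a junction, all lifts in the block are standard, up to a common power of $t$. Write $x^iy^jz^k$ for the graded label whose stops at $0,\dots,m-1$ are $x$, $y$ and $z$ with these multiplicities. There is an exact sequence in $\cF$
\[
0\to T_{x^iy^{j+k}}\to T_{x^iy^jz^k}\oplus T_{y^m}\to T_{y^{i+j}z^k}\to0,
\]
and $T_{y^m}$ is projective. So $T_{x^iy^jz^k}$ is an extension of $(y,z)\otimes E_{i+j}$ by $(x,y)\otimes E_i$. This proves the claim.

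\medskip
\emph{Step 3: distant labels.}

Two labels which lie in no common block are separated by $s\geq1$ entire buffers. Suppose that both meet the same line, and fix a lift of that line. If the interval of a graded label $I$ on it starts at $x=I(k)$, then its stop there is $x-k$. Within a block the index $k$ varies by at most $m$. So for our two labels the indices differ by at most $(s+1)m\leq2sm$, while the points $x$ differ by at least $3sm$.

The stops are therefore in the same order as the points $x$. Hence the two labels have their stops in disjoint intervals of $Z/\rho$. By (D3) there are no morphisms of any degree between the corresponding objects.
\end{proof}

\section{Numerical invariants and the AG-invariant}\label{secnum}

We now make the main theorem effective. What remains is to describe the orbits of the mapping class group on weights. This is a variant of the known arguments for framings and line fields \cite{Ka,LP}, and we include it for completeness.

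Let $e(w)$ be the greatest common divisor of all values of $w$. Suppose that $m/e(w)$ and all the $w_i/e(w)$ are odd. Then $w/e(w)$ modulo $2$ is a spin structure which extends to the closed surface, so it has an Arf invariant \cite{Jo}.

\begin{corollary}\label{numerical}
Two surface algebras are derived equivalent if and only if they have the same rank $m$, the same genus $g$, the same pairs $(p_i,w_i)$ up to permutation, and in addition
\begin{itemize}
\item if $g=1$, the same greatest common divisor of the winding numbers of non-separating simple closed curves;
\item if $g\geq2$, the same $e(w)$, and the same Arf invariant when it is defined.
\end{itemize}
\end{corollary}

\begin{proof}
The conditions are necessary by the main theorem. For the converse, identify the two marked surfaces so that the boundary data agree. If $g=0$, the two weights are then equal.

Let $g\geq1$. The Dehn twist along a simple curve $\gamma$ changes $w$ by $\pm w(\gamma)\langle\gamma,-\rangle$. Let $\gamma$ be non-separating. If $\gamma'$ bounds a pair of pants with $\gamma$ and $B_i$, then $w(\gamma')=w(\gamma)\pm(w_i+m)$. If $\gamma'$ bounds a subsurface of genus one with $\gamma$, then $w(\gamma')=w(\gamma)\pm2m$. Composing one twist with the inverse of the other, we can add $(w_i+m)\langle\gamma,-\rangle$ to $w$. When $g\geq2$ we can also add $2m\langle\gamma,-\rangle$.

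Let $g=1$, and let $\gamma_1,\gamma_2$ be simple curves meeting once. The Euclidean algorithm brings $(w(\gamma_1),w(\gamma_2))$ to $(n,0)$, where $n$ is the greatest common divisor of $w(\gamma_1)$, $w(\gamma_2)$ and the $w_i+m$. The standard generating twists preserve divisibility of these numbers by $n$. So $n$ is the invariant in the statement, and it determines the orbit.

Let $g\geq2$. Dividing $w$, $w'$ and $m$ by $e(w)$, we may assume that $e(w)=1$. Modulo $m$ the two weights are primitive classes in $H^1(S;\ZZ/m)$ with the same boundary values. The symplectic group and the moves above act transitively on such classes. So we may assume that $w'-w=mu$, where $u\in H^1(S;\ZZ)$ vanishes on the boundary, and only $u$ modulo $2$ matters.

The $m$-th power of the twist along $\gamma$ preserves $w$ modulo $m$, and changes $u$ by $\pm w(\gamma)\langle\gamma,-\rangle$. If $m$ is even, the non-separating curves with odd winding number span the mod $2$ homology of the closed surface, so we can make $u$ even. If $m$ is odd, these powers act on the spin structure $w$ modulo $2$ as the twists themselves do. The orbits of spin structures are classified by their boundary values and, when defined, their Arf invariant \cite{Jo,Ka}. So again we can make $u$ even.
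\end{proof}

\begin{remark}
For $m=2$, the pairs $(p_i-w_i,\,p_i-2w_i)$ form the invariant of Avella-Alaminos and Geiss \cite{AAG}, as computed in \cite{AG} with the opposite sign for the weight. So the pairs $(p_i,w_i)$ play the role of the AG-invariant in higher rank. Together with $m$, they form a complete invariant in genus zero.

In positive genus they do not. For example, let $m\geq3$, $g\geq2$ and $b=1$. Take $m$ times two framings with different Arf invariants. For each large $p_1$, Theorem~\ref{existence} gives two surface algebras of rank $m$ on the same marked surface with these weights. They have the same pair $(p_1,w_1)$, and they are not derived equivalent.
\end{remark}

\end{document}
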